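# Tracy–Widom fluctuations of extreme principal minors and the exponent 17/18

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest eigenvalue among all principal minors of order $n-m$ of an $n\times n$ GOE or real Wishart matrix. For $m\le n^{17/18-\varepsilon}$, we prove that it equals the top eigenvalue of the full matrix minus a deterministic shift, up to an error below the Tracy–Widom scale. It therefore has a Tracy–Widom limit, even when the shift is polynomially larger than the fluctuations. The exponent is sharp. For $n^{17/18+\varepsilon}\le m\le n^{1-\varepsilon}$, the optimal sparse vector fails to align with the top eigenvector, and for the GOE no deterministic shift works. We also find the leading order of the shift. This gives the exact behavior, as $c\uparrow1$, of the limit $\mathcal E(c)$ introduced by Dong, Jiang, Pham and Yao.

## 1 Introduction

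The top eigenvalue of one Gaussian matrix has Tracy–Widom fluctuations [TW, Jo]. Much less is known when the matrix is selected optimally from a large family. For a symmetric $n\times n$ matrix $W$, consider
$$\Lambda_{n,k}:=\max_{|S|=k}\lambda_{\max}(W_S)=\max_{|x|=1,\ \|x\|_0\le k}x^\top Wx .$$
This quantity appears in several settings.

*Sparse principal component analysis.* For a sample covariance matrix, $\Lambda_{n,k}$ is the largest variance explained by $k$ variables. Its null distribution calibrates the sparse eigenvalue test.

*Compressed sensing.* For a Gram matrix, it determines the upper restricted isometry constant of order $k$ [CT].

*Spin glasses.* For the GOE, it is the ground state energy of the spherical Sherrington–Kirkpatrick (SK) model with a sparsity constraint. The constraint removes the exact solvability of that model.

Cai, Jiang and Li [CJL] proved laws of large numbers for fixed or slowly growing $k$, and [HKF] treated non-Gaussian entries. Limit laws were obtained for fixed $k$: Gumbel for the GOE in [FTWY], and the case $k=2$ of deformed GOE and Wishart matrices in [JQ].

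Dong, Jiang, Pham and Yao [DJPY] determined the first order of the GOE maximum $M_{n,k}$ for all $k$. In particular, $M_{n,k}/\sqrt n\to\mathcal E(c)$ when $k/n\to c\in(0,1]$, and they placed $(2-\mathcal E(c))/(1-c)^3$ asymptotically between $\pi/6$ and $\pi/3$ as $c\uparrow1$. They asked for limiting distributions, and suggested that these might interpolate between the Gumbel and Tracy–Widom laws.

This article establishes the Tracy–Widom end of that picture and locates where it stops following the top eigenvalue. The closest results in spirit that we know compare the near-critical SK free energy with the spherical one [DH, CLSX]. Our problem is at zero temperature and needs a different method. Write $m=n-k$. The contributions are as follows; see also Table 1.

- For $m\le n^{17/18-\varepsilon}$, extreme principal minors of GOE and Wishart matrices have Tracy–Widom fluctuations. This follows from a comparison theorem for orthogonally invariant matrices with a regular edge.
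- The comparison fails above $n^{17/18}$.
- We compute the leading order of the shift and deduce $2-\mathcal E(c)\sim\frac\pi6(1-c)^3$.

| Regime | Behavior of $M_{n,k}$ for the GOE |
|---|---|
| $k$ fixed | Gumbel limit [FTWY] |
| $k/n\to c\in(0,1)$ | First order $\mathcal E(c)\sqrt n$ [DJPY] |
| $n^{17/18+\varepsilon}\le m\le n^{1-\varepsilon}$ | Not a deterministic shift of the top eigenvalue (Theorem 3) |
| $m\le n^{17/18-\varepsilon}$ | Tracy–Widom limit (Corollary 1) |

*Table 1.*

Sections 2 and 3 state the results. Section 4 explains the method and gives an application, and Section 5 lists open questions. The proofs follow.

**Notation.** Throughout, $k=n-m$, $t=m/n$, and $n$ is large. We write $|x|$ for the Euclidean norm, $Z(x)$ for the number of zero coordinates, and $\mathbf e_j$ for the basis vectors. Constants $c,C>0$, and those implicit in $\lesssim$, do not depend on $n$ or $m$. "W.h.p." means with probability tending to one.

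## 2 Orthogonally invariant matrices

We make three assumptions.

**(A1)** $W=U\operatorname{diag}(\lambda_1\ge\dots\ge\lambda_n)U^\top$, where $U=(v_1,\dots,v_n)$ is Haar distributed and independent of the eigenvalues.

**(A2)** There are deterministic $0=\bar d_1\le\dots\le\bar d_n$ with $\bar d_j\asymp((j-1)/n)^{2/3}$ and $\bar d_n-\bar d_j\lesssim((n-j)/n)^{2/3}$.

**(A3)** For every $\delta>0$, w.h.p. $\max_j|\lambda_1-\lambda_j-\bar d_j|\le n^{-2/3+\delta}$ and $\lambda_1-\lambda_2\ge n^{-2/3-\delta}$.

Put $\kappa_n=n^{-1}\sum_{j\ge2}1/\bar d_j\asymp1$, and let $x^*$ be a unit $k$-sparse maximizer.

**Theorem 1.** *If $n^{1/2}\le m=o(n)$, then*
$$\lambda_1-\Lambda_{n,k}=(1+o_{\mathbb P}(1))\,\frac{\pi t^3}{6\kappa_n}.$$

The shift thus exceeds the edge scale $n^{-2/3}$ once $m\gg n^{7/9}$. Our main result says that it stays deterministic much longer.

**Theorem 2.** *For every $\varepsilon>0$ there is $c>0$ with the following property. If $m\le n^{17/18-\varepsilon}$, there are deterministic $b_n$ such that w.h.p.*
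$$|\lambda_1-\Lambda_{n,k}-b_n|\le n^{-2/3-c},\qquad \langle x^*,v_1\rangle^2\ge1-n^{-c}.$$

By Theorem 1, $b_n\sim\pi t^3/(6\kappa_n)$ when $m\ge n^{7/9}$. The exponent in Theorem 2 cannot be increased.

**Theorem 3.** *Suppose $n^{17/18+\varepsilon}\le m\le n^{1-\varepsilon}$.*

1. *$\langle x^*,v_1\rangle^2$ does not converge to $1$ in probability.*
2. *For the GOE, there is no deterministic $b_n$ with $n^{2/3}(\lambda_1-\Lambda_{n,k}-b_n)\to0$ in probability.*

## 3 Results for GOE and Wishart matrices

Let $A$ be a GOE matrix with off-diagonal variance $1$. Let $X$ be a $p\times n$ standard Gaussian matrix with $p/n\to\gamma\in(0,\infty)\setminus\{1\}$. Write $M_{n,k}$ and $T_{n,k}$ for the largest eigenvalue among the principal minors of order $k$ of $A$ and of $X^\top X$.

Both $A/\sqrt n$ and $X^\top X/n$ satisfy (A1)–(A3), with $\bar d_j$ the distances from the upper edge to the semicircle or Marchenko–Pastur quantiles. The first part of (A3) is eigenvalue rigidity [EYY, PY]. The second holds because the two top eigenvalues, at scale $n^{-2/3}$, converge to almost surely distinct limits [RRV]. Evaluating the Stieltjes transform at the edge gives $\kappa_n\to1$ and $\kappa_n\to1/(1+\sqrt\gamma)$, respectively.

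**Corollary 1.** *If $m\le n^{17/18-\varepsilon}$, there are deterministic $\beta_n,\beta_n'$ such that*
$$n^{1/6}\big(M_{n,k}-2\sqrt n+\beta_n\big)\Rightarrow TW_1,\qquad \frac{T_{n,k}-(\sqrt n+\sqrt p)^2+\beta_n'}{(\sqrt n+\sqrt p)(n^{-1/2}+p^{-1/2})^{1/3}}\Rightarrow TW_1 .$$
*For $m\ge n^{7/9}$, we have $\beta_n\sim\frac\pi6m^3n^{-5/2}$ and $\beta'_n\sim\frac\pi6(1+\sqrt\gamma)\,m^3n^{-2}$.*

This combines Theorems 1 and 2 with the limit laws of [TW, Jo].

**Corollary 2.** *As $c\uparrow1$, $(2-\mathcal E(c))/(1-c)^3\to\pi/6$.*

Indeed, given $c_j\uparrow1$, take $n_j$ so large that $M_{n_j,\lfloor c_jn_j\rfloor}/\sqrt{n_j}$ and $\lambda_1$ are within $o_{\mathbb P}((1-c_j)^3)$ of $\mathcal E(c_j)$ and $2$. Then apply Theorem 1 along $n_j$.

## 4 Proof technique and an application

### 4.1 Proof technique

This subsection is heuristic. The optimal minor deletes $m$ coordinates of size about $t/\sqrt n$, at a cost of order $t^3$. The cost depends on the empirical law of the coordinates, which varies between eigenvectors by a relative amount $n^{-1/2}$. The resulting noise $t^3n^{-1/2}$ reaches the gap $n^{-2/3}$ at $t=n^{-1/18}$.

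The difficulty is to show that optimizing over all minors adds no larger noise. Concentration on the orthogonal group gives variance $t^3/n$, which reaches only $m=n^{8/9}$. We represent $U$ by independent Gaussian rows instead. A row changes the optimum by $t^2/n$ if its coordinate is deleted, and by about $t^3/n$ otherwise.

The variance is then governed by the chance that a coordinate is deleted in two partly resampled copies. This is at most $t$. It improves to about $t^2$ if the two maximizers point in different directions, and that gives the sharp variance $t^6/n$.

To prove this chaos property we average over small rotations of the top eigenvectors, in the manner of Benjamini, Kalai and Schramm [BKS]. We also need a small-set expansion bound related to the global hypercontractivity of [KLLM], applied to a location drawn by the exponential mechanism of [MT]. The general link between chaos and small variance is due to Chatterjee [Ch1], and the proof of Theorem 3 follows the perturbation idea of [Ch2].

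We use the standard facts on entropy and Gaussian suprema in [BLM]. We also use the inequality $\operatorname{Ent}(e^f)\lesssim N^{-1}\mathbb E|\nabla f|^2e^f$ on $S^{N-1}$ and $SO(N)$ [Me].

### 4.2 An application to restricted isometry constants

The upper Marchenko–Pastur edge of $X^\top X/p$ is farther from $1$ than the bottom of its spectrum. For $m=o(n)$, the restricted isometry constant of $X/\sqrt p$ of order $n-m$ therefore equals $T_{n,k}/p-1$ w.h.p. By Corollary 1, it has Tracy–Widom fluctuations for $m\le n^{17/18-\varepsilon}$.

## 5 Discussion and remarks

- We do not identify the limit law for $m\ge n^{17/18-o(1)}$. Theorem 3 shows that the maximum stops following $\lambda_1$. It does not by itself exclude a Tracy–Widom limit of a different origin.
- The shift $b_n$ may be taken to be the median of $\lambda_1-\Lambda_{n,k}$. Only its leading order is computed here.
- Orthogonal invariance is essential to the proof. Non-Gaussian entries and other diagonal variances remain open.

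## 6 Proof of Theorem 1

Put $d_j=\lambda_1-\lambda_j$ and $B=\lambda_1I-W$. Then
$$\lambda_1-\Lambda_{n,k}=\mathcal L_m(B):=\min\{x^\top Bx:\ |x|=1,\ Z(x)\ge m\}.$$
Let $P_J$ project onto $V_J=\operatorname{span}(v_1,\dots,v_J)$, and put $\mathsf G=\sum_{j>J}d_j^{-1}v_jv_j^\top$. For every $x$ and every index set $I$,
$$|(x-P_Jx)_I|^2\le\|\mathsf G_{II}\|\;x^\top Bx. \tag{6.1}$$
Let $E\succeq0$ be diagonal and independent of $U$, and suppose $1\ll L:=l\log(en/l)\ll n$. Bernstein's inequality and a net of $l$-sparse vectors give, w.h.p.,
$$\max_{|I|\le l}\Big\|(UEU^\top)_{II}-\frac{\operatorname{tr}E}{n}\,\mathrm{Id}\Big\|\lesssim\frac{\sqrt{L\operatorname{tr}E^2}+L\|E\|}{n}. \tag{6.2}$$
Take $J=\lceil t^{6/5}n\rceil$ and $l=4m$. By (A2) and (A3), $\mathsf G_{II}=\kappa_n\mathrm{Id}+o(1)$ uniformly in $|I|\le4m$.

Next, for each fixed $\delta>0$, w.h.p. every unit $u\in V_J$ satisfies
$$\#\{i:\sqrt n|u_i|\le\delta t\}=(1+o(1))\sqrt{2/\pi}\,\delta m. \tag{6.3}$$
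To see this, write $V_J$ as the range of an $n\times J$ Gaussian matrix. Chernoff's bound applies simultaneously on a $t^2$-net of $S^{J-1}$, because $J\log(1/t)=o(m)$. Passing to the nearest net point moves only $O(nt^2)$ coordinates by more than a fixed multiple of $t/\sqrt n$. By (6.3), the $m$ smallest values of $u_i^2$ sum to $(\pi/6+o(1))t^3$.

*Upper bound.* Let $I$ index the $m$ smallest coordinates of $v_1$ in absolute value, and put $x=v_1-\mathsf G_{\cdot I}\mathsf G_{II}^{-1}(v_1)_I$. Then $x_I=0$, $|x|\ge1$, and
$$x^\top Bx=(v_1)_I^\top\mathsf G_{II}^{-1}(v_1)_I=(1+o(1))\frac{\pi t^3}{6\kappa_n}.$$

*Lower bound.* A minimizer has $|x-P_Jx|^2\lesssim t^3/d_{J+1}=o(1)$. Apply (6.1) with $I$ a set of $m$ of its zeros, and apply (6.3) to $P_Jx/|P_Jx|$. ∎

We record two consequences.

**Lemma 1.** *Under the hypothesis of Theorem 1, the following hold w.h.p.*

1. *Every unit $x$ with $x^\top Bx\lesssim t^3$ has at least $2m$ coordinates with $x_i^2\lesssim t^2/n$.*
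2. *If $x$ is a minimizer vanishing on $I_0$, where $|I_0|=m$, then $r=(B-\mathcal L_m)x$ is supported on $I_0$ and $\|r\|_\infty\lesssim t/\sqrt n$.*

*Proof.* For (1), apply (6.1) to the $4m$ smallest coordinates of $P_Jx$ and use (6.3). For (2), $x$ is an eigenvector of $B_{I_0^c}$, which gives the support. Choose $j\notin I_0$ with $x_j^2\lesssim t^2/n$. For $i\in I_0$ and a small constant $c$, the vector $x'=x-x_j\mathbf e_j-cr_i\mathbf e_i$ has at least $m$ zeros. Hence
$$0\le x'^\top(B-\mathcal L_m)x'\le-cr_i^2+Cx_j^2 .\qquad∎$$

## 7 Proof of Theorem 2

After decreasing $\varepsilon$, assume $m\le n^{17/18-2\varepsilon}$ and $\varepsilon\le10^{-3}$. Put
$$\nu=\varepsilon/100,\qquad\tau=n^{-1/18-\varepsilon},\qquad\mu=\tau^2/n,$$
and, for integers $l$,
$$q_l=n^{l\nu},\qquad\sigma_l=(q_l/n)^{2/3}n^{-30\nu},\qquad\eta_l=n^{10\nu}\sigma_l,\qquad\theta_l=q_l/\sigma_l .$$
For $U\in O(N)$ and $D=\operatorname{diag}(0,d_2,\dots,d_N)\succeq0$, define the penalized problem
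$$Q(x)=x^\top UDU^\top x,\qquad F(x)=Q(x)+\mu(m-Z(x))_+,\qquad\mathcal L(D,U)=\min_{|x|=1}F(x).$$
Testing with $v_1$ gives $0\le\mathcal L\le\tau^3$. We write $a=U^\top x$, and call a unit vector *$\delta$-optimal* if $F(x)\le\mathcal L+\delta$. Let
$$D_l=\operatorname{diag}(0,\bar d_2+\eta_l,\dots,\bar d_N+\eta_l),\qquad\bar{\mathcal L}_l=\mathbb E\mathcal L(D_l,U),$$
where $U$ is Haar. The main estimate is proved in Section 8.

**Proposition 1.** *If $l\ge33$, $q_l\le n$ and $n-l\le N\le n$, then*
$$\log\mathbb E\exp\big\{\pm\theta_l(\mathcal L(D_l,U)-\bar{\mathcal L}_l)\big\}\le q_l .$$

The next lemma turns concentration into localization.

**Lemma 2.** *Let $l\ge33$ and $q_l\le n^{3/5}$. Suppose Proposition 1 holds for size $N$ at all levels above $l$. Outside an event of probability $e^{-q_l}$, every $D$ with $\max_j|d_j-\bar d_j|\le\eta_l$ and every $\sigma_l$-optimal $x$ satisfy*
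$$|\mathcal L(D,U)-\bar{\mathcal L}_{l+1}|\lesssim\sigma_{l+1},\qquad\sum_{j\le q_l}d_ja_j^2\lesssim\sigma_{l+1},\qquad\sum_{j>q_l}a_j^2\le n^{-17\nu}.$$

*Proof.* Let $i\ge l$ with $q_{i+1}\le n$, and put $J=\lfloor q_i\rfloor$ and $M_i=\sum_{j>J}a_j^2$. For each $u$ in an $n^{-2}$-net of $S^{J-1}$, fix $O_u\in O(J)$ with $O_u\mathbf e_1=u$. Each $UO_u$ is Haar and $q_i\log n=o(q_{i+1})$. So, outside an event of the stated probability,
$$|\mathcal L(D_{i+1},UO)-\bar{\mathcal L}_{i+1}|\le2\sigma_{i+1}$$
for all $i$, for $O=I$ and for all $O=O_u$.

Choose $u$ closest to the direction of $(a_j)_{j\le J}$. Testing with $x$ gives
$$\bar{\mathcal L}_{i+1}-2\sigma_{i+1}\le F(x)-\sum_{j\le J}d_ja_j^2+2\eta_{i+1}M_i+n^{-1}. \tag{7.1}$$
Since $D\preceq D_{i+1}$, we also have $F(x)\le\bar{\mathcal L}_{i+1}+3\sigma_{i+1}$. Thus
$$\sum_{j\le J}d_ja_j^2\le6\sigma_{i+1}+2\eta_{i+1}M_i .$$
For $i>l$ and $j>q_{i-1}$ we have $d_j\gtrsim(q_{i-1}/n)^{2/3}$, so $M_{i-1}-M_i\lesssim n^{-18\nu}$. At the largest $i$, $M_i\lesssim\tau^3n^{2\nu}$. There are boundedly many levels, so $M_l\le n^{-17\nu}$. Now take $i=l$ in the displays above and use $\eta_{l+1}M_l\le\sigma_{l+1}$. ∎

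*Proof of Theorem 2.* Take $N=n$ and $d_j=\lambda_1-\lambda_j$. We first show that w.h.p. every minimizer $x$ of $F$ has $Z(x)\ge m$.

Apply Theorem 1 and Lemma 1 with $m_0=\lfloor n^{17/18-2\varepsilon}\rfloor$ in place of $m$. We have $Q(x)\le\mathcal L_{m_0}(B)\lesssim(m_0/n)^3$. If $Z(x)<m$, then $x$ has a nonzero coordinate with $x_j^2=o(\mu)$. Also $x$ is an eigenvector of the minor on its support. Setting $x_j$ to zero and normalizing therefore raises $Q$ by $O(x_j^2)$ and lowers the penalty by $\mu$, a contradiction.

Hence $\mathcal L(D,U)=\lambda_1-\Lambda_{n,k}$, and $x^*$ minimizes $F$. Since $\eta_{33}=n^{-2/3+2\nu}$, (A3) allows us to apply Lemma 2 with $l=33$. As $\sigma_{34}\le n^{-2/3-7\nu}$ and w.h.p. $d_2\ge n^{-2/3-\nu}$, the theorem follows with $b_n=\bar{\mathcal L}_{34}$ and $c=5\nu$. ∎

## 8 Proof of Proposition 1

We use downward induction on $l$. Write $q=q_l$, $D=D_l$ and $\mathcal L=\mathcal L(D,U)$. The signs of the columns of $U$ do not matter, so concentration on $SO(N)$ applies. A minimizer has $|Da|\lesssim\tau^{3/2}$, so $\mathcal L$ is $C\tau^{3/2}$-Lipschitz in $U$. The logarithmic moment is therefore at most $C\theta_l^2\tau^3/n\le q^{2/3}n^{1/6}$. This settles $q\ge n^{1/2}$.

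Now let $q<n^{1/2}$, put $q_*=q_{l+12}$, and fix $|\theta|\le\theta_l$. We will prove
$$\operatorname{Ent}(e^{\theta\mathcal L})\lesssim\big(\theta^2q^{1/3}n^{-4/3-63\nu}+n^{-6}\big)\,\mathbb Ee^{\theta\mathcal L}. \tag{8.1}$$
Herbst's argument on $1/n\le|\theta|\le\theta_l$ then finishes the induction, because $\theta_lq^{1/3}n^{-4/3-63\nu}=n^{-3\nu}\sigma_l$ and the initial value is at most $1/n$.

We use Lemmas 3–6 and the notation of Section 10.

### Step 1: A product representation and tilted measures

Let $G$ be an $N\times j_0$ Gaussian matrix with rows $g_1,\dots,g_N$, and put $\mathcal F_i=\sigma(g_1,\dots,g_i)$. Let $H$ be an independent $N\times(N-1-j_0)$ Gaussian matrix.

For each power of two $J\in[q,n^{1/5}]$, take an independent uniform unit vector $\xi_J$ supported on $I_J=(J/2,J]$. Let $R_J$ rotate $\mathbf e_1$ towards $\xi_J$ by the angle
$$\alpha_J=n^{-32\nu}(q/J)^{1/6}.$$
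Let $R$ be the product of the $R_J$, with larger $J$ to the left. Then $Y=[GR,H]$ is standard Gaussian and independent of the $\xi_J$. We take $U$ to be its Gram–Schmidt basis.

Fix $i$. The superscript $\circ$ marks the model of size $N-1$ obtained by deleting row $i$. Let $\mathbb P_\theta$ and $\mathbb P_\theta^\circ$ have densities proportional to $e^{\theta\mathcal L}$ and $e^{\theta\mathcal L^\circ}$. Let $\mathbb P^{(2)}$ be the law of two copies of $\mathbb P^\circ_\theta$ that share $g_1,\dots,g_i$ and are conditionally independent given them. Primes mark the second copy.

Call an event *negligible* if its untilted probability is at most $e^{-cq_*}$. Such events have probability $O(n^{-10})$ under all three measures. Indeed, $0\preceq D_{l+1}-D\preceq\eta_{l+1}I$, so by the induction hypothesis either density $f$ satisfies
$$\log\mathbb Ef^2\le2\theta_l\eta_{l+1}+q_{l+1}\le q_{l+11}.$$
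Cauchy–Schwarz handles the first two measures. The density of $\mathbb P^{(2)}$ relative to its untilted version is $ff'/\bar f$, where $\bar f=\mathbb E[f\mid\mathcal F_i]$. With $L=2q_{l+11}$, each of the events $f>e^L$, $f'>e^L$ and $\bar f<e^{-L}$ has $\mathbb P^{(2)}$-probability at most $e^{-L/2}$. Off these events the density is at most $e^{3L}$.

Apply Lemma 2 at level $l+12$, and note that $\sigma_{l+13}=o(\eta_l)$. Outside a negligible event, in the models of sizes $N$, $N-1$ and $N-2$,
$$\text{every $\sigma_l$-optimal vector has } a_1^2=1-o(1). \tag{8.2}$$

### Step 2: The effect of one row

Let $x$ minimize $F$. Let $a^*$ be the coordinates of a minimizer of $F^\circ$, with $a_1^*\ge0$. Put
$$\Delta=\mathcal L-\mathcal L^\circ,\qquad E=\{x_i=0\},\qquad g=g_iR,\qquad\mathfrak a=1+n^{-1/6}q_*^{1/2}.$$
Let $\mathcal G$ be the event that $G^\circ$ is regular, $|g|^2\le n/4$, $|v_{1,i}|\le0.01$, (8.2) holds in both models, and $\mathcal B(a^*)\lesssim\mathfrak a\tau^3$. By Lemma 4, its complement is negligible. We work on $\mathcal G$.

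Insert a coordinate into the minimizer of $F^\circ$ as in Lemma 3(b), and normalize. This gives $\Delta\le\Xi$.

Conversely, $x_i^2\le0.01$. Delete this coordinate and normalize, obtaining $\hat x$ with coordinates $\hat a$. After a sign change of $x$, we have $\hat a_1\ge0.9$. By Lemma 3(a),
$$F^\circ(\hat x)+c\big(x_i-|x^\circ|\langle g,\mathsf B\hat a\rangle\big)^2\le\mathcal L+\mu1_E+2\tau^3x_i^2\le\mathcal L^\circ+\mu1_E+\zeta, \tag{8.3}$$
where $\zeta=\Xi+2\tau^3x_i^2$. In particular, $|\Delta|\le\mu1_E+\zeta$.

Let $\mathcal A_\delta$ and $\omega=\omega_{N-1}(\delta)$ be as in Lemma 5 for the smaller model. On unit vectors with $a_1\ge0.9$, the map $a\mapsto a_1(a_j)_{j\ge2}$ has a Lipschitz inverse. The Sudakov–Fernique and Borell inequalities therefore give, for fixed $\tilde a\in\mathcal A_\delta$,
$$\sqrt n\sup_{a\in\mathcal A_\delta}|\langle g,\mathsf B(a-\tilde a)\rangle|\lesssim\omega+u\min(\omega,1), \tag{8.4}$$
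except with probability $2e^{-u^2}$ over $g$.

We claim that, for all $u>0$,
$$\mathbb P_\theta^\circ(\mathcal G,\ n\Xi>\tau^3u)+\mathbb P_\theta^\circ(\mathcal G,\ nx_i^2>u)\lesssim e^{-cu/\mathfrak a}. \tag{8.5}$$
The first term is bounded by Lemma 3(b). For the second, let $C\mathfrak a\le u\le n$, and suppose $u<nx_i^2\le2u$ and $n\Xi\le\tau^3u$. By (8.3), $\hat a\in\mathcal A_\delta$ with $\delta=5\tau^3u/n$, and $\sqrt n|\langle g,\mathsf B\hat a\rangle|\gtrsim\sqrt u$.

By (8.4), this forces $\omega>c\sqrt u$, except with probability $Ce^{-cu}$. The exponential bound of Lemma 5 applies with $\Omega=c\sqrt u$, because $\chi\lesssim n$ and $n^{2/3}\delta=o(\sqrt u)$. Summing over dyadic ranges proves (8.5).

### Step 3: Decomposing the entropy

Put $\Phi_i=\mathbb E[e^{\theta\mathcal L}\mid\mathcal F_i]$. The chain rule and tensorization give
$$\operatorname{Ent}(e^{\theta\mathcal L})\le\sum_i\mathbb E\operatorname{Ent}_{g_i}(\Phi_i)+\sum_J\mathbb E\operatorname{Ent}_{\xi_J}(e^{\theta\mathcal L})+\mathbb E\operatorname{Ent}_H(e^{\theta\mathcal L}).$$

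As noted in the proof of Lemma 4, $\mathcal L$ is $C\tau^3$-Lipschitz in the last $N-j_0$ columns of $U$. The last term is thus at most $C\theta^2\tau^6n^{-1}\mathbb Ee^{\theta\mathcal L}$.

Changing $\xi_J$ multiplies the first $J$ columns of $Y$ on the right by an element of $O(J)$, and leaves the others fixed. If $G$ is regular, (10.1) shows that $\mathcal L$ is $Cd_J\alpha_J$-Lipschitz in $\xi_J$. Since $d_J\lesssim(J/n)^{2/3}$, each of the $O(\log n)$ middle terms is at most $C\theta^2q^{1/3}n^{-4/3-64\nu}\mathbb Ee^{\theta\mathcal L}$. Irregular $G$ is negligible and contributes only to the $n^{-6}$ term in (8.1).

For row $i$, the variable $\Phi^\circ=\mathbb E[e^{\theta\mathcal L^\circ}\mid\mathcal F_i]$ does not depend on $g_i$. Write $\Phi_i-\Phi^\circ=A_1+A_2$, where $A_1$ and $A_2$ come from $\mathcal G$ and its complement. Since $|\log(\Phi_i/\Phi^\circ)|\le n$,
$$\Phi_i\log\frac{\Phi_i}{\Phi^\circ}-\Phi_i+\Phi^\circ\le\min\Big\{\frac{(\Phi_i-\Phi^\circ)^2}{\Phi^\circ},\ n|\Phi_i-\Phi^\circ|\Big\}\le\frac{4A_1^2}{\Phi^\circ}+2n|A_2|.$$
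The mean of the left side bounds $\mathbb E\operatorname{Ent}_{g_i}(\Phi_i)$.

We have $\theta_l\mu=o(1)$ and $\theta_l\mathfrak a\tau^3/n=o(1)$. Hence (8.5) gives $\mathbb Ee^{\theta\mathcal L^\circ}\lesssim\mathbb Ee^{\theta\mathcal L}$. On $\mathcal G$ we also have
$$|e^{\theta\Delta}-1|\lesssim|\theta|\big(\mu1_E+\zeta e^{|\theta|\zeta}\big).$$
Apply Jensen's inequality and (8.5) to the $\zeta$ term. With $P_i=\mathbb P^{(2)}(E\cap E'\cap\mathcal G\cap\mathcal G')$, we obtain
$$\frac{\mathbb E\operatorname{Ent}_{g_i}(\Phi_i)}{\mathbb Ee^{\theta\mathcal L}}\lesssim\theta^2\Big(\mu^2P_i+\frac{\mathfrak a^2\tau^6}{n^2}\Big)+n^{-9}.$$
Since $q<n^{1/2}$, we have $\mathfrak a^2\lesssim n^{12\nu}q^{1/3}$. Also $\tau^6/n=n^{-4/3-600\nu}$ and $n\mu^2=n^{-11/9-400\nu}$. So (8.1) follows once we prove
$$\frac1n\sum_iP_i\lesssim q^{1/3}n^{-1/9}. \tag{8.6}$$

### Step 4: Coordinates deleted in both copies

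The bound (8.6) is trivial for $q\ge n^{1/3}$, so let $q<n^{1/3}$. By (8.5), we may assume $\Xi\le\mu$ at a cost $O(n^{-10})$. Put
$$\hat b=\frac{R\mathsf Ba^*}{|\mathsf Ba^*|},\qquad\beta=C\big(\tau+\omega_{N-1}(2\mu)\big)\log n .$$
Both are determined by the smaller model. On $E$, (8.3) gives $\hat a\in\mathcal A_{2\mu}$ and $\sqrt n|\langle g,\mathsf B\hat a\rangle|\lesssim\tau$. By (8.4), it follows that $|\langle g_i,\hat b\rangle|\le\beta$, again up to probability $O(n^{-10})$.

Lemma 5 gives $\mathbb P_\theta^\circ(\omega_{N-1}(2\mu)>\Omega)\lesssim\tau^2/\Omega^2$ for $\Omega\ge\tau$. Since this width is at most $\sqrt n$,
$$\mathbb E_\theta^\circ\beta^2\lesssim\tau^2\log^3n .$$
The shared row $g_i$ is standard Gaussian and independent of both smaller models. Hence
$$P_i\lesssim\mathbb E^{(2)}\min\Big\{\beta,\ \frac{\beta\beta'}{\sin\angle(\hat b,\hat b')}\Big\}+n^{-10}. \tag{8.7}$$
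In particular, $P_i\le n^{-1/18}$. This proves (8.6) for $q\ge n^{1/6}$.

Now let $q<n^{1/6}$, and put
$$s=\frac{N-i}{N-1},\qquad s_0=q^{1/3}n^{-1/18},\qquad\rho=s^{2/3}n^{-35\nu}.$$
The indices with $s<s_0$ contribute $O(s_0n^{-1/18})$ to the left side of (8.6), as required. For the other indices, Step 5 proves
$$\mathbb P^{(2)}\big(\sin\angle(\hat b,\hat b')<\rho\big)\lesssim s_0^2 . \tag{8.8}$$
Then (8.7) and Cauchy–Schwarz give $P_i\le s^{-2/3}n^{-1/9}+s_0n^{-1/18}$. Averaging over $i$ proves (8.6).

### Step 5: Proof of the chaos estimate (8.8)

All objects now belong to the model of size $N-1$, and we drop the superscript $\circ$. The two copies share all but a fraction $s$ of the rows of $G$. Choose a power of two $J\in[q_*/s,2q_*/s]$, and put $\alpha=\alpha_J$ and $\delta=J\log^2n/n$. Then
$$J\le2n^{1/6+12\nu},\qquad\rho=o(\sqrt s\,\alpha),\qquad\rho\ge n^{-1/25},\qquad2\delta\le\sigma_l .$$

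*A stable random location.* Let $Y_1$ be the first column of $Y$, and let $Y_{I_J}$ be the columns in $I_J$. Put $\Gamma(x)=n^{-1}\langle Y_1,x\rangle Y_{I_J}^\top x$. For $z$ in a $1/n$-net of the ball of radius $5$ in $\mathbb R^{I_J}$, of size at most $n^{CJ}$, define
$$\mathcal L^z=\min_{|x|\le1}\Big\{F(x)+2\tau^3\Big(1-\sum_j\min\Big(x_j^2,\frac1{n\tau^3}\Big)\Big)+n^{-3/5}|\Gamma(x)-z|\Big\}.$$
Testing with $x=0$ gives $\mathcal L^z\lesssim\tau^3$. Draw $z$ with probability proportional to $e^{-n\mathcal L^z}$. Independently, draw $(c_1,c_2)$ uniformly from $[1/2,2]^2$. Let $\pi$ be the conditional law of
$$v=c_1z+c_2\alpha\xi_J .$$

We check that deleting a row changes every $\mathcal L^z$ by $O(1/n)$, except with probability $e^{-J\log^2n}$. Put $u=J\log^3n$. Then $\tau^3u\le1$, $u\le n^{1/3}$ and $n^{-3/5}\sqrt{u/n}\le1/n$. We may assume that $G$ is regular with and without the row, and that the first $J$ entries of the corresponding row of $Y$ have norm $O(\sqrt u)$.

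- Dropping a coordinate from a test vector does not increase $Q$. It adds at most $\mu$ to the penalty and $2/n$ to the middle term, and it changes $\Gamma$ by $O(\sqrt{u/n})$.
- In the other direction, insert a coordinate into a minimizer as in Lemma 3(b), and rescale into the unit ball. By Lemmas 3 and 4, except with probability $e^{-cu}$, we have $\Xi\lesssim\tau^3u/n$ and the new coordinate is $O(\sqrt{u/n})$. The total cost is $O(1/n)$.

A union bound over $z$ proves the claim. Thus $\pi$ satisfies the ratio hypothesis of Lemma 6.

Without tilt, $\xi_J$ is independent of $z$. It lies in any given ball of radius $1/2$ with probability at most $e^{-cJ}$, so $A_0\le e^{-cJ}$ in Lemma 6. That lemma gives, for our two copies without tilt,
$$\mathbb E\exp\big(-J|v-v'|^2/2\alpha^2\big)\le2e^{-cJs}. \tag{8.9}$$

*The location tracks the minimizer.* Let $\mathcal H$ be the event that all of the following hold:

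1. $G$ is regular and (8.2) holds.
2. The chosen minimizer of $F$ has $n\|x\|_\infty^2\le\tau^{-3}$.
3. $\omega_J(2\delta)\le\rho$.
4. $\Gamma(x)=a_1a_{I_J}+O(n^{-1/3})$ for all unit $x$, $\ \sqrt n(\mathsf Ba^*)_{I_J}=a^*_{I_J}+O(n^{-1/3})$, and $\sqrt n\,\mathsf Ba^*=\mathbf e_1+o(1)$.

Failure of (1) is negligible. So is failure of (2), by (8.5) with $\theta=0$ at size $N-1$, because $\mathfrak a\le2$ and $\tau^{-3}\ge q_*$.

For (3), use Lemma 5 with $\chi\lesssim J^{1/3}n^{2/3+30\nu}$, noting that $n^{2/3}\delta=o(\rho)$. The tilted failure probability is at most
$$C\chi\delta/\rho^2\le n^{-1/3+117\nu}q^{4/3}s_0^{-8/3}=q^{4/9}n^{-5/27+117\nu}\le s_0^2 .$$

For (4), write $Y=U\mathsf T$. The triangular factor $\mathsf T$ is independent of $U$ and unaffected by the tilt. Except with probability $O(n^{-10})$, its leading $J\times J$ block $\mathsf T_{JJ}$ is within $C\sqrt J$ of $\sqrt n\,I$. Moreover,
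$$\mathsf T_{JJ}(\mathsf Ba^*)_{\le J}=a^*_{\le J}-\mathsf T_{J,>J}(\mathsf Ba^*)_{>J}.$$
The Gaussian block $\mathsf T_{J,>J}$ is independent of the vector it multiplies, so the last term is $O(\sqrt{J/n})$ with the same probability. Together with (1), this gives (4). Hence $\mathcal H$ fails with tilted probability $O(s_0^2)$.

On $\mathcal H$, (2) gives $\min_z\mathcal L^z\le\mathcal L+1/n$. The sampled $z$ therefore has $\mathcal L^z\le\mathcal L+\delta$ with probability at least $1/2$. Let $x$ attain $\mathcal L^z$, and put $r=|x|^2$. Then
$$r\big(F(x/|x|)-\mathcal L\big)+(1-r)\tau^3+n^{-3/5}|\Gamma(x)-z|\le\delta .$$
So $x/|x|$ is $2\delta$-optimal, and $1-r$ and $|\Gamma(x)-z|$ are $o(\rho)$. A set's diameter is at most a constant times its Gaussian width. Hence (1), (3) and (4) give $|z-a_1^*a^*_{I_J}|\lesssim\rho$.

Only the factor $R_J$ of $R$ changes the coordinates in $I_J$, and it adds a multiple of $\xi_J$. The angles sum to $o(1)$, so (4) yields $\hat b=\mathbf e_1+o(1)$ and
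$$\hat b_{I_J}=(1+o(1))\,a_1^*a^*_{I_J}+(1+o(1))\,\alpha\xi_J+O(n^{-1/3}),$$
where the two factors $1+o(1)$ are scalars. The pair $(c_1,c_2)$ is within $1/n$ of these scalars with probability at least $n^{-2}$. Thus, on $\mathcal H$, we have $|v-\hat b_{I_J}|\lesssim\rho$ with conditional probability at least $n^{-3}$.

On $\mathcal H\cap\mathcal H'\cap\{\sin\angle(\hat b,\hat b')<\rho\}$, it follows that $|v-v'|=o(\sqrt s\,\alpha)$ with conditional probability at least $n^{-6}$. By (8.9) and $Js\ge q_*$, this event is negligible. This proves (8.8), and with it Proposition 1. ∎

## 9 Proof of Theorem 3

### 9.1 Proof of (1)

Suppose $\langle x^*,v_1\rangle^2\to1$ in probability. All estimates below hold w.h.p. or in probability.

*Step 1: A small deformation.* Build $v_1,v_2$ by Gram–Schmidt from Gaussian vectors $G_1,G_2$. Put $K=\sqrt{\varepsilon\log n/5}$. Let $\varphi\in[0,1]$ be the translate to $[K,K+1]$ of a fixed smooth bump. Its Gaussian mean is $\bar\varphi=n^{-\varepsilon/10+o(1)}$. Define, entrywise,
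$$G_1'=G_1+n^{-1/2}\varphi(G_1)\varphi(G_2),\qquad\psi=(G_1'-G_1)/|G_1| .$$
Then $0\le\psi_i\le2/n$ and $\sum_i\psi_i=(1+o(1))\bar\varphi^2$. Given $G_2$, the squared Hellinger distance between the laws of $G_1'$ and $G_1$ is $O(K^2\,\mathbb P(N(0,1)>K))=o(1)$.

The Gram–Schmidt pair $v_1',v_2'$ of $G_1',G_2$ is the image of $v_1,v_2$ under a rotation
$$O=I+\psi v_1^\top-v_1\psi^\top+O_{\mathbb P}(1/n)$$
that depends only on $G_1,G_2$. Hence $B'=OBO^\top$ has the law of $B$ up to total variation $o(1)$.

Let $\tilde B$ and $\tilde B'$ arise from $B$ and $B'$ by interchanging the first two eigenvectors. They have the laws of $B$ and $B'$, up to the same error. So the minimizers for $B$ and $\tilde B'$ can be taken within $o(1)$ of $v_1$ and $v_2'$, respectively. Each interchange changes $\mathcal L_m$ by at most $d_2\le n^{-2/3+\varepsilon}$.

*Step 2: The deleted coordinates avoid the support of $\psi$.* Let $x$ be either of these two minimizers. Let $v$ be the eigenvector near it, and let $I_0,r$ be as in Lemma 1.

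Use (6.1) and (6.2) with $J=l=\lceil nt^{5/2}\rceil$. For $|I|\le l$, they give $\|\mathsf G_{II}\|\lesssim1$ and $\|(P_J)_{II}\|\lesssim l\log n/n$. Therefore
$$|(x-v)_I|^2\lesssim t^3+|x-v|^2\,\frac{l\log n}{n}=o\Big(\frac{l\log n}{n}\Big).$$
So fewer than $l$ coordinates have $|x_i-v_i|\ge K/(3\sqrt n)$. On the support of $\psi$ we have $v_i=(1+o(1))K/\sqrt n$, so $I_0$ meets this support only in such coordinates.

Put $\Delta=t^3K\bar\varphi^2n^{-1/2}\ge n^{-2/3+2\varepsilon}$. Since $t^{1/2}\le n^{-\varepsilon/2}$, Lemma 1 gives
$$|\langle r,\psi\rangle|\lesssim t^{7/2}n^{-1/2}=o(\Delta),\qquad\langle\psi,x\rangle\asymp K\bar\varphi^2n^{-1/2}.$$

*Step 3: A contradiction.* Conjugate the matrix in question by $O^{\pm1}$, and test with $x\pm\langle x,v_1\rangle\psi1_{I_0^c}$. Expanding the Rayleigh quotient shows that $\mathcal L_m$ changes by at most
$$\pm2\big[\langle\psi,x\rangle\langle r,v_1\rangle-\langle x,v_1\rangle\langle r,\psi\rangle\big]+O_{\mathbb P}(1/n).$$
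For $B$ we have $\langle r,v_1\rangle=-\mathcal L_m(B)\langle x,v_1\rangle$. By Theorem 1, $\mathcal L_m(B')\le\mathcal L_m(B)-c\Delta$.

For $\tilde B'$ we have $\langle r,v_1'\rangle=(d_2-\mathcal L_m(\tilde B'))\langle x,v_1'\rangle=o(t^3)$, and $|v_1-v_1'|\lesssim n^{-1/2}$. Hence $\mathcal L_m(\tilde B)\le\mathcal L_m(\tilde B')+o(\Delta)$. Since $d_2=o(\Delta)$, the two inequalities contradict each other. ∎

### 9.2 Proof of (2)

Suppose such $b_n$ exist. Draw $\tilde\lambda_1$ from the conditional law of $\lambda_1$ given $\lambda_2,\dots,\lambda_n$. Replacing $\lambda_1$ by $\tilde\lambda_1$ gives another GOE matrix. On $\{\tilde\lambda_1<\lambda_1\}$, testing it with $x^*$ yields
$$(\lambda_1-\tilde\lambda_1)\big(1-\langle x^*,v_1\rangle^2\big)=o_{\mathbb P}(n^{-2/3}).$$
Among $L$ independent draws, one is below $\lambda_1$ with probability $L/(L+1)$. So we contradict (1) once we show that $n^{2/3}|\lambda_1-\tilde\lambda_1|$ is bounded away from zero in probability.

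The conditional density $f$ satisfies
$$-(\log f)''(\lambda)=\frac n2+\sum_{j\ge2}(\lambda-\lambda_j)^{-2}.$$
We use the bound $\mathbb E\operatorname{tr}(W/2)^{2j}\lesssim nj^{-3/2}$ for $1\le j\le n^{2/3}$ [So, Le]. It gives $\mathbb E\#\{j:\lambda_j\ge2-sn^{-2/3}\}\lesssim s^{3/2}$ for $s\ge1$. With the convergence of the top two eigenvalues, it follows that $n^{-4/3}\sum_{j\ge2}(\lambda_1-\lambda_j)^{-2}$ is tight.

Thus, with probability as close to one as we wish, $|(\log f)''|\le Cn^{4/3}$ on a window of length $cn^{-2/3}$ around $\lambda_1$. At any point in the middle half of the window, $f$ stays above a constant multiple of its value on a one-sided interval of length $cn^{-2/3}/4$. Since $\int f=1$, we get $f\lesssim n^{2/3}$ on the middle half, as needed. ∎

## 10 Technical lemmas

Here $D=D_l$, $q_l<n^{1/2}$ and $N=n-O(1)$. Put $j_0=\lfloor c_0n\rfloor$, where $c_0\le1/100$ is so small that
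$$\bar d_{j_0}-\bar d_{\lfloor c_0j_0\rfloor}\gtrsim1,\qquad\bar d_{\lfloor n/2\rfloor}-\bar d_{2j_0}\gtrsim1 .$$
A matrix with $j_0$ columns is *regular* if its singular values lie in $[\sqrt n/2,2\sqrt n]$. Our Gaussian matrices are regular except with probability $e^{-cn}$. For $a\in\mathbb R^{N'}$, put
$$\mathcal B(a)=\sum_{j>j_0}a_j^2\Big(\frac n{N'+1-j}\Big)^{1/3}.$$

Let $Y$ be an $N\times(N-1)$ Gaussian matrix with Gram–Schmidt basis $U$. Let $V_j$ be the span of its first $j$ columns, and put $w_j=d_{j+1}-d_j\ge0$. Then
$$Q(x)=\sum_{j<N}w_j\operatorname{dist}(x,V_j)^2 . \tag{10.1}$$

Delete row $i$, obtaining $Y^\circ=U^\circ\mathsf T$ with $\mathsf T$ upper triangular. Let $g$ consist of the first $j_0$ entries of the deleted row. Write $x=(x^\circ,x_i)$ and $a=U^{\circ\top}x^\circ$. Let $b_j$ be the least squares coefficients of $x^\circ$ on the first $j$ columns of $Y^\circ$, padded with zeros. Define the linear map $\mathsf B$ by letting $\mathsf Ba$ be the $w_j$-weighted average of $b_j$ over $\lfloor c_0j_0\rfloor\le j<j_0$.

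**Lemma 3.** *Always $Q(x)\ge Q^\circ(x^\circ)$. Suppose the first $j_0$ columns of $Y^\circ$ are regular.*

*(a) We have $\|\mathsf B\|\le2/\sqrt n$. If $|g|^2\le n/4$, then $Q(x)-Q^\circ(x^\circ)\gtrsim(x_i-\langle g,\mathsf Ba\rangle)^2$.*

*(b) Let $x^\circ$ be determined by $U^\circ$ and the first $j_0$ columns of $Y^\circ$, and take $x_i=\langle g,b_{j_0}\rangle$. Conditionally on these data, $\Xi=Q(x)-Q^\circ(x^\circ)$ satisfies*
$$\mathbb P\big(n\Xi>u\,(Q^\circ(x^\circ)+\mathcal B(a))\big)\le2e^{-cu}.$$

*Proof.* Let $y$ be the whole deleted row. Put $z=\mathsf T^{-\top}y$ and $h_j=\sum_{j'\le j}z_{j'}^2$. The rank-one update formula for least squares gives
$$Q(x)=Q^\circ(x^\circ)+\sum_jw_jr_j^2,\qquad r_j=\frac{x_i-\langle y,b_j\rangle}{\sqrt{1+h_j}},\qquad\langle y,b_j\rangle=\sum_{j'\le j}z_{j'}a_{j'} .$$
In (a) we have $h_{j_0}\le4|g|^2/n\le1$, and the claim follows from Jensen's inequality.

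For (b) and $j\le j_0$, we have $|r_j|\le|\langle g,b_{j_0}-b_j\rangle|$. This Gaussian has variance at most $4n^{-1}\sum_{j'>j}a_{j'}^2$.

For $j>j_0$, put $\tan\phi_j=z_j/\sqrt{1+h_{j-1}}$. Then
$$r_j=r_{j-1}\cos\phi_j-a_j\sin\phi_j,\qquad r_{j_0}=0 .$$
Here $z_j=(y_j-\sum_{j'<j}\mathsf T_{j'j}z_{j'})/\mathsf T_{jj}$. The entries of $\mathsf T$ are independent of each other and of $U^\circ$, standard Gaussian above the diagonal, with $\mathsf T_{jj}\sim\chi_{N-j}$. So the $\phi_j$ are independent of each other and of the conditioning, and $\sin\phi_j$ is a coordinate of a uniform point of $S^{N-j}$.

Averaging over the signs of the $\phi_j$ first shows that $r_j$ is sub-Gaussian with variance proxy $\sum_{j_0<j'\le j}a_{j'}^2/(N-j')$. Sum the sub-exponential norms of the $w_jr_j^2$, and use $d_N-d_j\lesssim((N-j)/n)^{2/3}$. ∎

**Lemma 4.** *Let $\Psi\ge0$ be lower semicontinuous on the unit sphere or ball, and determined by the first $j_0$ columns of $Y$. Suppose $\min(Q+\Psi)\lesssim\tau^3$ for all values of the other columns. For $u\ge\log^2n$, except with probability $e^{-u/2}$, every minimizer has*
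$$\mathcal B(U^\top x)\lesssim\tau^3\big(1+n^{-1/6}\sqrt u\big).$$

*Proof.* Condition on the first $j_0$ columns. Minimizers have $\sum_{j>j_0}a_j^2\lesssim\tau^3$. So the minimum is $C\tau^3$-Lipschitz in the remaining columns of $U$, which form a Haar basis of $V_{j_0}^\perp$. It is within $C\tau^3\sqrt{u/n}$ of its conditional mean, except with probability $e^{-u}$.

For each dyadic $L\le j_0$, pack disjoint blocks of length $L$ into $(j_0,2j_0]$. Consider the bases obtained by interchanging one block with the last $L$ columns. There are $O(n)$ such bases, all Haar, and we apply the concentration bound to each.

Let $M_L$ be the mass of a minimizer on the last $L$ columns. Some block carries mass $O(\tau^3L/n)$, and the corresponding interchange lowers $Q$ by at least $cM_L-C\tau^3L/n$. Hence $M_L\lesssim\tau^3(L/n+\sqrt{u/n})$. Multiply by $(n/L)^{1/3}$ and sum over $L$. ∎

Let $\mathcal A_\delta$ be the set of coordinate vectors of $\delta$-optimal points with $a_1\ge0.9$. For $2\le J\le N$, define
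$$\omega_J(\delta)=\mathbb E_g\sup_{a\in\mathcal A_\delta}a_1\sum_{j=2}^Jg_ja_j,\qquad\chi=\theta_l+\sum_{j=2}^Jd_j^{-1}.$$
Here $g$ is an independent standard Gaussian vector, and $\omega_J(\delta)=0$ if $\mathcal A_\delta$ is empty.

**Lemma 5.** *Let $|\theta|\le\theta_l$ and $\Omega\ge Cn^{2/3}\delta$. Then $\mathbb P_\theta(\omega_J(\delta)>\Omega)\lesssim\chi\delta/\Omega^2$. If also $\Omega^2\ge C\chi\delta$, this probability is at most $e^{-c\Omega^2}$.*

*Proof.* Let $g$ be supported on $\{2,\dots,J\}$, and put
$$f_j=g_j/d_j,\qquad s=2\delta/\Omega,\qquad\mathsf K=s(f\mathbf e_1^\top-\mathbf e_1f^\top),\qquad X_u=\mathcal L(D,Ue^{u\mathsf K}).$$
We follow the Maurey–Pisier argument [Pi]. For almost every $u$, we have $\dot X_u=-2sa_1\langle g,a\rangle$, where $a$ is a chosen minimizer for $Ue^{u\mathsf K}$. That matrix is Haar and independent of $g$. Given it, this expression is centered Gaussian with variance at most $4s^2$. Now
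$$\theta X_0+\lambda(X_0-X_1)=\int_0^1\big[\theta X_u-(\lambda+\theta(1-u))\dot X_u\big]\,du .$$
By Jensen's inequality, $\mathcal R=\mathbb E_g(X_0-X_1)$ satisfies
$$\mathbb E_\theta e^{\lambda\mathcal R}\le e^{8\lambda^2s^2}\qquad(\lambda\ge\theta_l). \tag{10.2}$$

For a unit vector $a$, the map $e^{-\mathsf K}$ changes $(a_j)_{j\ge2}$ by $-c_af$, where $|c_a|\le s$ and $|c_a-sa_1|\le2s^2|f|$. So every $\delta'$-optimal $a$ gives
$$X_0-X_1\ge2sa_1\langle g,a\rangle-4s^2|f|\,|\langle g,a\rangle|-s^2\sum_jg_j^2/d_j-\delta'.$$
Note that $(\mathbb E|f|^2)^{1/2}\le\min(\chi,Cn^{2/3})$. A fixed minimizer yields $\mathcal R\ge-5s^2\chi$.

Next choose $a\in\mathcal A_\delta$ nearly maximizing $a_1\langle g,a\rangle$. The supremum has $L^2$ norm at most $\omega_J(\delta)+1$, and $sn^{2/3}$ is small. Hence
$$\mathcal R\ge s\,\omega_J(\delta)-\delta-9s^2\chi .$$
Thus $\mathcal R+9s^2\chi$ is nonnegative, and is at least $\delta$ when $\omega_J(\delta)>\Omega$. By (10.2) with $\lambda=\theta_l$, its mean is $O(s^2\chi)$. Markov's inequality gives the first claim. For the second, use $9s^2\chi\le\delta/2$ and (10.2) with $\lambda=\delta/(32s^2)$. ∎

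**Lemma 6.** *Let $g_1,\dots,g_N$ be i.i.d., and let $\log n\le J\le N\le n$ and $1/n\le\alpha\le1$. Let $\pi$ be a random probability measure on the ball of radius $11$ in $\mathbb R^{J/2}$. Assume that its joint law with the $g_i$ is invariant under permutations of the $g_i$.*

*Suppose that for each $i$ there is a random probability measure $\pi^\circ$ such that $(\pi^\circ,(g_j)_{j\ne i})$ is independent of $g_i$, and $C^{-1}\pi^\circ\le\pi\le C\pi^\circ$ except with probability $e^{-J\log^2n}$.*

*Let $v,v'$ be samples from two copies of $\pi$ that are conditionally independent given $g_1,\dots,g_j$, and put $A_j=\mathbb E\exp(-J|v-v'|^2/2\alpha^2)$. If $A_0\le e^{-cJ}$, then $A_j\le2e^{-c'J(N-j)/N}$.*

*Proof.* For $|u|\le13$, put
$$f_j(u)=\mathbb E\Big[\int e^{-J|u-v|^2/\alpha^2}\,\pi(dv)\ \Big|\ g_1,\dots,g_j\Big]\in[0,1].$$
Let $a_j=\mathcal N^{-1}\int\mathbb Ef_j(u)^2\,du$, where $\mathcal N=(\pi\alpha^2/2J)^{J/4}\ge n^{-CJ}$ is the Gaussian normalizing constant. Gaussian integration gives $A_j/2\le a_j\le A_j\le1$. The sequence $a_j$ is increasing.

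Fix $u$, regard $h=f_j(u)$ as a function of $g_j$, and let bars denote averages over $g_j$. The ratio hypothesis gives $h\le C^2\bar h+b$, where $b\ge0$ and $\mathbb Eb\lesssim e^{-J\log^2n}$. On $[0,2C^2]$ we have $x^2\log x^2-x^2+1\lesssim(x-1)^2$. Where $h>2C^2\bar h$, we have $h\le2b$. Therefore
$$\operatorname{Ent}_{g_j}(h^2)\lesssim\operatorname{Var}_{g_j}(h)+\min(\bar h,\bar b)\log(1/\bar h)\lesssim\operatorname{Var}_{g_j}(h)+\bar b^{1/2}.$$
Tensorization, symmetry and Jensen's inequality give
$$N\,\mathbb E\operatorname{Ent}_{g_j}(f_j^2)\ge\operatorname{Ent}(f_j^2)\ge\mathbb Ef_j^2\,\log\frac{\mathbb Ef_j^2}{f_0^2}.$$
Integrate over $u$ and apply the log-sum inequality:
$$a_j-a_{j-1}\ge\frac{c_1}{N}\,a_j\log\frac{a_j}{a_0}-e^{-J\log^2n/3}.$$
As long as $a_j\ge e^{-cJ/2}$, this gives $a_{j-1}\le(1-c_2J/N)a_j$. Iterate downward from $a_N\le1$. ∎

## References

[BKS] I. Benjamini, G. Kalai, O. Schramm. First passage percolation has sublinear distance variance. *Ann. Probab.* 31 (2003).

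[BLM] S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities.* Oxford, 2013.

[CJL] T. T. Cai, T. Jiang, X. Li. Asymptotic analysis for extreme eigenvalues of principal minors of random matrices. *Ann. Appl. Probab.* 31 (2021).

[CT] E. Candès, T. Tao. Decoding by linear programming. *IEEE Trans. Inform. Theory* 51 (2005).

[Ch1] S. Chatterjee. *Superconcentration and Related Topics.* Springer, 2014.

[Ch2] S. Chatterjee. A general method for lower bounds on fluctuations of random variables. *Ann. Probab.* 47 (2019).

[CLSX] Y. Cheng, S.-H. Liu, Q.-M. Shao, J.-Y. Xu. Critical-window fluctuations and disorder universality for the Sherrington–Kirkpatrick model. arXiv:2609.07446.

[DJPY] Z. Dong, T. Jiang, T. Pham, J. Yao. Extreme principal minors of Wishart and deformed GOE matrices. arXiv:2608.13154.

[DH] H. Du, B. Huang. Fluctuations of the Sherrington–Kirkpatrick free energy at critical temperature. arXiv:2607.02172.

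[EYY] L. Erdős, H.-T. Yau, J. Yin. Rigidity of eigenvalues of generalized Wigner matrices. *Adv. Math.* 229 (2012).

[FTWY] R. Feng, G. Tian, D. Wei, D. Yao. Principal minors of Gaussian orthogonal ensemble. *Forum Math.* 38 (2026).

[HKF] J. Hu, S. Keita, K. Fu. Extreme eigenvalues of principal minors of random matrices with moment conditions. *J. Korean Statist. Soc.* 52 (2023).

[JQ] T. Jiang, Y. Qi. Largest eigenvalues of principal minors of deformed Gaussian orthogonal ensembles and Wishart matrices. arXiv:2410.15160.

[Jo] I. M. Johnstone. On the distribution of the largest eigenvalue in principal components analysis. *Ann. Statist.* 29 (2001).

[KLLM] P. Keevash, N. Lifshitz, E. Long, D. Minzer. Hypercontractivity for global functions and sharp thresholds. arXiv:1906.05568.

[Le] M. Ledoux. A recursion formula for the moments of the Gaussian orthogonal ensemble. *Ann. Inst. H. Poincaré Probab. Statist.* 45 (2009).

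[MT] F. McSherry, K. Talwar. Mechanism design via differential privacy. *FOCS*, 2007.

[Me] E. Meckes. *The Random Matrix Theory of the Classical Compact Groups.* Cambridge, 2019.

[PY] N. Pillai, J. Yin. Universality of covariance matrices. *Ann. Appl. Probab.* 24 (2014).

[Pi] G. Pisier. Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* 1206 (1986).

[RRV] J. Ramírez, B. Rider, B. Virág. Beta ensembles, stochastic Airy spectrum, and a diffusion. *J. Amer. Math. Soc.* 24 (2011).

[So] A. Soshnikov. Universality at the edge of the spectrum in Wigner random matrices. *Comm. Math. Phys.* 207 (1999).

[TW] C. Tracy, H. Widom. On orthogonal and symplectic matrix ensembles. *Comm. Math. Phys.* 177 (1996).
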